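\documentclass[aps,twocolumn,superscriptaddress]{revtex4-2}
\usepackage{bm,times,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\LQC}{{\rm LQC}}
\newcommand{\ex}{\hat{\bm x}}
\newcommand{\ez}{\hat{\bm z}}

\begin{document}

\title{Optimal ramp time, algebraic decay and revival of quantum Fisher
and Wigner-Yanase skew information after a noisy quench}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the slow-ramp asymptotics of the two-spin quantum Fisher information (QFI) and Wigner--Yanase skew information (WYSI) of an infinite XY chain swept through both critical points by a field with white noise. The results hold for every noise strength $\xi$ and every fixed spin separation, and they take into account the correlations that the common noise creates between momentum modes. Earlier numerical work reported an exponential decay with the ramp time $\tau$ and an optimal time $\tau_m\propto(\xi^2)^{-0.66\pm0.02}$. We prove that the exponent is $2/3$ and obtain the prefactors. At odd separation, $\tau_m$ agrees asymptotically with the time that minimizes the defect density. For next-nearest neighbours it is $1.480$ times that value for the QFI and $0.619$ times that value for the WYSI. The decay is not exponential. For weak noise both measures fall as $(\xi^2\tau)^{-2}$, collapse, and revive to a second maximum at $\tau\sim\xi^{-4}$. They finally decay as $1/\tau$, with an amplitude independent of the noise.
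\end{abstract}

\maketitle

\section{Introduction}

A system driven through a quantum critical point at a finite rate $1/\tau$ cannot stay in its ground state. Kibble--Zurek (KZ) theory predicts a defect density proportional to $\tau^{-d\nu/(1+z\nu)}$, which is $\tau^{-1/2}$ for the Ising chain~\cite{Zurek2005,Dziarmaga2005,Polkovnikov2005}. The same power governs the spin correlations, two-spin entanglement and discord left by the ramp~\cite{Cherng2006,Sengupta2009,Nag2011}. Noise of strength $\xi$ in the control field adds excitations whose number grows with $\tau$. Dutta, Rahmani and del Campo found that the defect density is then smallest at $\tau\propto(\xi^2)^{-2/3}$~\cite{Dutta2016}, and this anti-KZ behavior has since been seen for other protocols and in experiment~\cite{Gao2017,Singh2021,Ai2021}.

Analytical work on noisy ramps has centered on the mean excitation probability of one mode. Reference~\cite{Dutta2016} used Kayanuma's strong-noise formula~\cite{Kayanuma1984} to estimate that the defect density eventually approaches $1/2$ from above as $\tau^{-1/2}$. Iwamura and Suzuki~\cite{Iwamura2024} obtained an approximate probability by adding an adiabatic noise term to the Landau--Zener term, and derived anti-KZ scaling from it. Rigorous Landau--Zener formulas exist for dephasing in the instantaneous eigenbasis~\cite{Avron2011,Fraas2017}, which is a different problem from a noisy field.

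Two-spin quantities have been computed from the same single-mode master equation~\cite{Jafari2025,Naji2025,Jafari2026}. In particular, Naji, Jafari, Akbari and Abdi~\cite{Naji2025} studied the quantum Fisher information (QFI) and the Wigner--Yanase skew information (WYSI) numerically in an Ising chain of $200$ sites. They reported no KZ scaling without noise, an exponential decay in $\tau$ with noise, and a maximum at $\tau_m\propto(\xi^2)^{-\delta}$ with $\delta=0.66\pm0.02$. They left open whether the agreement with the defect exponent is accidental.

Settling this question takes more than a single-mode formula. All modes feel the same noise, so the averaged state is not Gaussian, and two-spin correlators do not follow from averaged fermion bilinears by Wick's theorem. Reference~\cite{Dutta2016} already noted that mode decoupling is only approximate for quartic operators. Failures of Wick's theorem and correlations between momenta have recently been studied in other noisy fermion models~\cite{Pocklington2026,NoisyFermions2026}.

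In this work, we prove two estimates that are uniform in the noise strength. The first gives the mean fermion correlators up to an error $O(1/\tau)$. It contains the one-body formulas of Refs.~\cite{Dutta2016,Iwamura2024} as opposite limits and covers the crossover between them. The second bounds the correlations between modes. Together they determine the QFI and WYSI to leading order for all slow ramps. We find that both measures approach their adiabatic values with KZ power laws, that $\delta=2/3$ follows from defect production, and that the reported exponential is only the initial part of an algebraic and nonmonotonic decay.

\section{Time dependent XY model}

We consider a ring with an even number $N$ of spins,
\be
{\cal H}=-\sum_{i}\Big[\frac{1{+}\gamma}{4}\sigma^x_i\sigma^x_{i+1}
+\frac{1{-}\gamma}{4}\sigma^y_i\sigma^y_{i+1}+\frac{h(t)}{2}\sigma^z_i\Big],
\ee
with $0<\gamma\le1$. The Ising chain is $\gamma=1$. The field is $h(t)=h_0(t)+R(t)$, where $h_0=t/\tau$ and $R$ is centered Gaussian noise with $\overline{R(t)R(t')}=\xi^2\delta(t-t')$. An overline denotes the noise average. After a Jordan--Wigner transformation~\cite{LSM1961}, each pair of momenta $\pm k$, $0<k<\pi$, evolves with
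\be
H_k=(h_k+R)\sigma^z+\Delta_k\sigma^y,
\ee
where $h_k=h_0-\cos k$ and $\Delta_k=\gamma\sin k$. We have normalized the field so that $H_k$ is the mode Hamiltonian of Ref.~\cite{Naji2025}. Define $\varepsilon_k=(h_k^2+\Delta_k^2)^{1/2}$ and
\be
\bm e_k=(0,\Delta_k,h_k)/\varepsilon_k=(0,\sin\theta_k,\cos\theta_k).
\ee
The angle $\theta_k$ decreases from $\pi$ to $0$ during the ramp.

In one noise realization, write the state of the pair as $(1-\bm m_k\cdot\bm\sigma)/2$ with a unit vector $\bm m_k=(X_k,Y_k,Z_k)$. The ground state is $\bm m_k=\bm e_k$. In It\^o form the Schr\"odinger equation reads
\be
\label{eq:sde}
\begin{aligned}
d\bm m_k&=L_k\bm m_k\,dt+\sqrt{2\Gamma}\;\ez\times\bm m_k\,dW,\\
L_k\bm m&=2\varepsilon_k\,\bm e_k\times\bm m-\Gamma\,\Pi\bm m,
\qquad\Gamma=2\xi^2.
\end{aligned}
\ee
Here $\Pi$ projects on the $xy$ plane, and the Wiener process $W$ is the same for all $k$. The average of Eq.~\eqref{eq:sde} is the master equation of Ref.~\cite{Naji2025}.

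The chain starts in its ground state at $h_0=-h_f$ and is ramped to $h_f$. The noise acts only during the ramp. We take $N\to\infty$, let the chain dephase at the final field, and then take $h_f\to\infty$. This is the decohered final state customary for the full quench~\cite{Cherng2006,Sengupta2009}, also used in the Appendix of Ref.~\cite{Naji2025}. It depends only on the final polarizations $s_k=\bm e_k\cdot\bm m_k$, through the random variables
\be
g_j=\frac1\pi\int_0^\pi s_k\cos(jk)\,dk .
\ee

The averaged state $\varrho_{\ell,\ell+r}$ of two spins has eigenvectors $|{\uparrow\uparrow}\rangle$, $|{\downarrow\downarrow}\rangle$ and $|\pm\rangle=(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$. Its eigenvalues are (see Appendix~\ref{appA})
\be
\label{eq:P}
P_{\uparrow,\downarrow}=\frac{1\pm2M+Q}{4},\qquad
P_\pm=\frac{1-Q}{4}\pm w,
\ee
where
\be
\label{eq:MQw}
\begin{gathered}
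M=\overline{g_0},\qquad Q=\overline{g_0^2-g_r^2},\\
w=\tfrac12\,\overline{\det[-g_{a-b+1}]_{a,b=1}^{r}} .
\end{gathered}
\ee
The defect density is $(1-M)/2$. Applying Wick's theorem after averaging, as in Ref.~\cite{Naji2025}, amounts to replacing every $g_j$ by $\overline{g_j}$ in Eq.~\eqref{eq:MQw}. We call the result the factorized state. All our results for the QFI and WYSI hold for both the true and the factorized state.

\section{Quantum Fisher Information}

For a state with eigenvalues $P_a$ and eigenvectors $|a\rangle$, the QFI associated with an observable $\cal O$ is~\cite{Braunstein1994}
\be
F(\varrho,{\cal O})=2\sum_{a,b}\frac{(P_a-P_b)^2}{P_a+P_b}\,
|\langle a|{\cal O}|b\rangle|^2 .
\ee
As in Refs.~\cite{Li2013,Naji2025}, we sum it over ${\cal O}^\alpha=(\sigma^\alpha_\ell+\sigma^\alpha_{\ell+r})/\sqrt2$, $\alpha=x,y,z$. The operator ${\cal O}^z$ commutes with $\varrho_{\ell,\ell+r}$. The other two annihilate $|-\rangle$ and connect $|+\rangle$ to the two polarized states with matrix elements of modulus one. Hence
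\be
\label{eq:F}
F=8\left[\frac{(P_\uparrow-P_+)^2}{P_\uparrow+P_+}
+\frac{(P_\downarrow-P_+)^2}{P_\downarrow+P_+}\right].
\ee

No ramp can exceed the adiabatic value $F=8$. Indeed,
\[
\begin{aligned}
\frac F8&=1+P_+-P_--4P_+\Big[\frac{P_\uparrow}{P_\uparrow+P_+}
+\frac{P_\downarrow}{P_\downarrow+P_+}\Big]\\
&\le1-P_--(1+2Q)P_+,
\end{aligned}
\]
because the bracket is at least $P_\uparrow+P_\downarrow=(1+Q)/2$. Since $|g_r|\le2/\pi$, we have $Q\ge-4/\pi^2$, and therefore
\be
\label{eq:Fbound}
8-F\ge4\big(1-8/\pi^2\big)(1-Q).
\ee

\section{Wigner-Yanase skew information}

The WYSI of a single-spin observable, or local quantum coherence, is~\cite{Wigner1963,Girolami2014}
\be
\LQC^\alpha=-\tfrac12{\rm Tr}\big[\sqrt{\varrho_{\ell,\ell+r}},\sigma^\alpha_\ell\big]^2 .
\ee
In the product basis, $\sqrt{\varrho_{\ell,\ell+r}}$ has outer diagonal entries $\sqrt{P_\uparrow}$ and $\sqrt{P_\downarrow}$. Its central block has diagonal and off-diagonal entries $(\sqrt{P_+}\pm\sqrt{P_-})/2$. Taking the trace gives $\LQC^z=(\sqrt{P_+}-\sqrt{P_-})^2$ and $\LQC^x=\LQC^y\equiv\LQC$, with
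\be
\label{eq:I}
\LQC=1-\big(\sqrt{P_\uparrow}+\sqrt{P_\downarrow}\big)
\big(\sqrt{P_+}+\sqrt{P_-}\big).
\ee
Using $\sqrt a+\sqrt b\ge\sqrt{a+b}$ in each factor, we find
\be
\label{eq:Ibound}
1-\LQC\ge\tfrac12\sqrt{1-Q^2}.
\ee

\section{Analytical Results}

Throughout, $\gamma$ and $r$ are fixed. Constants in error terms may depend on them, but not on $\xi$ or $\tau$. The noise enters through two combinations,
\be
x=2\pi\gamma\xi^2\tau,\qquad\lambda=2\xi^2\sqrt\tau .
\ee
The first controls the bulk of the band, and the second the critical modes near $k=0,\pi$.

Our first estimate is proved in Appendix~\ref{appB}. For odd $j$ one has $\overline{g_j}=0$, and for even $j\le r$
\be
\label{eq:mean}
\overline{g_j}=K_j(x)-\frac{\Phi(\lambda)}{\gamma\sqrt\tau}+O(\tau^{-1}),
\ee
where
\be
K_j(x)=\frac1\pi\int_0^\pi e^{-x\sin k}\cos(jk)\,dk .
\ee
The function $\Phi$, defined in Eq.~\eqref{eq:Phi}, is bounded, continuous, and independent of $j$ and $\gamma$. Its limits are
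\be
\label{eq:Philim}
\Phi(0)=\frac2\pi,\qquad\Phi(\infty)=\frac1{\sqrt2\,\pi}.
\ee
The additive formula of Ref.~\cite{Iwamura2024} corresponds to replacing $\Phi(\lambda)$ by $\Phi(0)$. The Kayanuma estimate of Ref.~\cite{Dutta2016} corresponds to dropping $K_0$ and using $\Phi(\infty)$.

Our second estimate is proved in Appendix~\ref{appC}. For $\tau\ge2$ and all $j$,
\be
\label{eq:var}
{\rm Var}\,g_j\le V\equiv C\big[\tau^{-3/5}+\tau^{-1/2}\min(x,x^{-1/2})\big].
\ee
The quantities averaged in Eq.~\eqref{eq:MQw} are polynomials in the bounded variables $g_0,\dots,g_r$. By Taylor's theorem, $Q$ and $w$ therefore differ from their factorized values by $O(V)$. Note that $V=o(\tau^{-1/2})$ as $\tau\to\infty$, both when $x\to0$ and when $x\to\infty$. There are three regimes.

(i) \emph{Dilute regime}, $\tau\to\infty$ and $x\to0$. Here $\lambda\to0$ as well. Introduce the KZ and noise-induced densities
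\be
n_0=\frac1{\pi\gamma\sqrt\tau},\qquad n_1=2\gamma\xi^2\tau,\qquad n=n_0+n_1 .
\ee
Expanding $K_j$ to first order gives, for even $j$,
\be
\overline{g_j}=\delta_{j0}-2n_0+\frac{2n_1}{j^2-1}+o(n).
\ee
The defect density is thus $n+o(n)$, and $n$ is smallest at
\be
\tau_*=(4\pi\gamma^2\xi^2)^{-2/3}.
\ee
To first order about $g_j=\delta_{j0}$, the determinant in Eq.~\eqref{eq:MQw} equals $-g_r$. Since $V=o(n)$, we obtain $P_\uparrow=1-2n$, $P_\downarrow=0$ and
\be
\label{eq:dilute}
\begin{aligned}
r\text{ odd:}\quad&P_+=P_-=n,\\
r\text{ even:}\quad&P_+=2n_0+(1-\chi)n_1,\quad P_-=(1+\chi)n_1,
\end{aligned}
\ee
all up to $o(n)$, where $\chi=1/(r^2-1)$.

(ii) \emph{Scaling regime}, $\tau\to\infty$ at fixed $x$. Now $g_j\to K_j(x)$ in mean square. Up to $O(\tau^{-1/2})$, the state is given by Eq.~\eqref{eq:MQw} with $g_j=K_j(x)$. For odd $r$ this gives $Q=K_0^2$ and $w=0$. The determinant vanishes because its nonzero entries connect even to odd indices, and these are unequal in number. For $r=2$ it gives $Q=K_0^2-K_2^2$ and $w=-K_0K_2/2$.

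(iii) \emph{Heated regime}, $\tau\to\infty$ and $x\to\infty$. Let $\omega=x^{-1}+\tau^{-1/2}$. The endpoints of the integral give $K_0\sim2/(\pi x)$, and $|K_j|\le K_0$. Hence $\overline{g_j}=O(\omega)$ and
\be
\label{eq:Psi}
M=\frac{\Psi(\lambda)}{\gamma\sqrt\tau}+o(\omega),\qquad
\Psi(\lambda)=\frac2{\pi^2\lambda}-\Phi(\lambda).
\ee
For $r=1$ we have $w=0$, and for $r\ge2$ the determinant is homogeneous of degree $r$. Thus $Q$ and $w$ are $O(\omega^2+V)=o(\omega)$.

\subsection{Quantum Fisher Information}

In the dilute regime, Eq.~\eqref{eq:F} reduces to $F/8=P_\uparrow-2P_++o(n)$, so that
\be
\label{eq:Fdilute}
1-\frac F8=o(n)+
\begin{cases}
4n_0+4n_1,&r\text{ odd},\\
6n_0+(4-2\chi)n_1,&r\text{ even}.
\end{cases}
\ee
At $\xi=0$ this gives $8-F\propto\tau^{-1/2}$. The QFI therefore does obey KZ scaling, in its distance from the adiabatic value.

Let $\tau_m$ be any point at which $F$ attains its maximum over $\tau\ge1$. The restriction excludes sudden ramps, which merely leave the initial polarized state in place. For $\xi>0$ the maximum exists, since $F$ is continuous (Appendix~\ref{appB}) and tends to zero in regime (iii). We now show that, as $\xi\to0$,
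\be
\label{eq:tmF}
\frac{\tau_m}{\tau_*}\to
\begin{cases}
1,&r\text{ odd},\\
[3/(2-\chi)]^{2/3},&r\text{ even}.
\end{cases}
\ee
For $r=2$ the ratio is $(9/5)^{2/3}\approx1.480$.

We first locate $\tau_m$ in the dilute regime. Equation~\eqref{eq:Fdilute} gives $F(\tau_*)\to8$, so $F(\tau_m)\to8$. By Eq.~\eqref{eq:Fbound}, $Q\to1$ and hence $\overline{g_0^2}\to1$ at $\tau_m$. Suppose $\tau_m$ had a finite limit $\tau_0$ along a subsequence. By continuity, $g_0$ would converge to the Landau--Zener value $1-(2/\pi)\int_0^\pi e^{-\pi\tau_0\Delta_k^2}dk$, which lies strictly between $-1$ and $1$. So $\tau_m\to\infty$. If $x$ had a limit $x_0\in(0,\infty]$ along a subsequence, $g_0$ would converge to $K_0(x_0)\in[0,1)$. So $x\to0$, and Eq.~\eqref{eq:Fdilute} applies at $\tau_m$.

Next, set $u=\tau/\tau_*$ and $n_*=n_1(\tau_*)$. Then $n_0=2n_*u^{-1/2}$ and $n_1=n_*u$. For $a,b>0$, the function $an_0+bn_1$ diverges as $u\to0,\infty$ and has a single minimum, at $u=(a/b)^{2/3}$. A vanishing relative error cannot change the limit of its minimizer. This proves Eq.~\eqref{eq:tmF}.

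In the scaling regime, $F$ is an explicit function of $\xi^2\tau$. For odd $r$,
\be
\label{eq:Fscal}
F\to8K_0(x)^2=8\,[I_0(x)-{\bf L}_0(x)]^2,
\ee
where $I_0$ and ${\bf L}_0$ are the modified Bessel and Struve functions. The logarithm of this limit is strictly convex, because $(\ln K_0)''$ is the variance of $\sin k$ under the weight $e^{-x\sin k}$. Its expansion is
\be
2\ln K_0=-8\gamma\xi^2\tau+\Big(\frac12-\frac4{\pi^2}\Big)x^2+O(x^3).
\ee
The quadratic coefficient is only $0.095$. At moderate $x$ the decay thus resembles an exponential, as observed in Ref.~\cite{Naji2025}, with initial rate $8\gamma\xi^2$. It then slows down because modes near the band edges are heated only weakly.

In the heated regime we expand about the maximally mixed state. There Eq.~\eqref{eq:F} is smooth in $(M,Q,w)$ and vanishes together with its gradient. At $Q=w=0$ it equals $8M^2/(1-M^2)$. Consequently, for every $r$,
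\be
\label{eq:Fhot}
F=\frac{8\Psi(\lambda)^2}{\gamma^2\tau}+o(\omega^2).
\ee
Taking $\lambda\to0$ and $\lambda\to\infty$ yields two power laws,
\be
\label{eq:tails}
F\sim
\begin{cases}
\dfrac{8}{\pi^4\gamma^2\xi^4\tau^2},&\xi^{-2}\ll\tau\ll\xi^{-4},\\[3mm]
\dfrac{4}{\pi^2\gamma^2\tau},&\tau\gg\max(1,\xi^{-4}).
\end{cases}
\ee
At any fixed $\xi>0$ the final decay is therefore $F\sim4n_0^2$, which involves only the noiseless KZ density. Using the additive formula of Ref.~\cite{Iwamura2024} here would overestimate $F$ by the factor $[\Phi(0)/\Phi(\infty)]^2=8$.

The crossover between the two laws is not monotonic. The function $\Psi$ is continuous, tends to $+\infty$ as $\lambda\to0$, and has a negative limit as $\lambda\to\infty$. It thus has a largest zero $\lambda_0$. For $\xi\to0$ with $\tau=\lambda^2/(4\xi^4)$, Eq.~\eqref{eq:Fhot} gives
\be
\label{eq:revival}
\frac F{\xi^4}\to\frac{32\,\Psi(\lambda)^2}{\gamma^2\lambda^2},
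\ee
uniformly on compact subsets of $0<\lambda<\infty$. The limit vanishes at $\lambda_0$ and at infinity, and is positive in between. For weak noise the QFI therefore collapses to $o(\xi^4)$ at $\tau=\lambda_0^2/(4\xi^4)$. It then revives to a second local maximum, with height of order $\xi^4$, at a ramp time of order $\xi^{-4}$. The collapse occurs where two small magnetizations cancel. One belongs to modes that followed the field and escaped heating. The other belongs to critical modes that kept part of their initial, opposite polarization.

\subsection{Wigner-Yanase skew information}

Inserting Eq.~\eqref{eq:dilute} into Eq.~\eqref{eq:I} gives, up to $o(\sqrt n)$,
\be
\label{eq:Idilute}
\begin{aligned}
r\text{ odd:}\quad1-\LQC&=2\sqrt{n_0+n_1},\\
r\text{ even:}\quad1-\LQC&=\sqrt{2n_0+(1-\chi)n_1}\\
&\quad+\sqrt{(1+\chi)n_1}.
\end{aligned}
\ee
Without noise the WYSI approaches its adiabatic value as $\tau^{-1/4}$, with half the KZ exponent.

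The argument for $\tau_m$ carries over, with Eq.~\eqref{eq:Ibound} and $Q\ge-4/\pi^2$ in place of Eq.~\eqref{eq:Fbound}. For odd $r$ we again minimize $n$. For even $r$ we minimize $[4u^{-1/2}+(1-\chi)u]^{1/2}+[(1+\chi)u]^{1/2}$, which is stationary when
\[
\frac{2u^{-3/2}-1+\chi}{\sqrt{4u^{-3/2}+1-\chi}}=\sqrt{1+\chi}.
\]
The left side increases with $u^{-3/2}$, so the root is unique. Squaring and solving gives, as $\xi\to0$,
\be
\label{eq:tmI}
\frac{\tau_m}{\tau_*}\to
\begin{cases}
1,&r\text{ odd},\\
\big[1+\sqrt{1+\chi(1-\chi)/2}\,\big]^{-2/3},&r\text{ even}.
\end{cases}
\ee
For $r=2$ the ratio is $[3(\sqrt{10}-3)]^{2/3}\approx0.619$. At even separation the WYSI thus peaks before the defect minimum and the QFI peaks after it. The origin of this splitting is visible in Eq.~\eqref{eq:dilute}: KZ defects populate only the triplet $|+\rangle$, while noise also populates the singlet $|-\rangle$.

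In the scaling regime, for odd $r$,
\be
\LQC\to1-\sqrt{1-K_0(x)^2}.
\ee
In the heated regime, the expansion about the maximally mixed state gives, for every $r$,
\be
\LQC=\frac{M^2}2+o(\omega^2)=\frac F{16}+o(\omega^2).
\ee
The WYSI therefore shares both power laws of Eq.~\eqref{eq:tails}, as well as the collapse and the revival.

Published data on a third quantity provide a check of the dilute coefficients. For the factorized state with $\gamma=1$ and $r=2$, we have $w=n_0-n_1/3+o(n)$ and $P_\downarrow=n^2-w^2+o(n^2)$. To leading order, the concurrence $2\max(0,|w|-\sqrt{P_\uparrow P_\downarrow})$ vanishes once $n_1/n_0$ reaches $3(\sqrt2-1)/(3+\sqrt2)$. This happens at $\tau\approx0.126\,(\xi^2)^{-2/3}$, close to the value $0.12\,(\xi^2)^{-2/3}$ found numerically in Ref.~\cite{Jafari2025}. We claim this threshold only for the factorized state, since Eq.~\eqref{eq:var} does not control terms of order $n^2$.

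\section{Conclusions}

We have obtained the leading slow-ramp behavior of the two-spin QFI and WYSI for all noise strengths, without assuming independent modes. The agreement of exponents found in Ref.~\cite{Naji2025} is not accidental. Near the optimum, the loss in either measure is a homogeneous function of $n_0\propto\tau^{-1/2}$ and $n_1\propto\xi^2\tau$. It is minimized when the two densities are in a fixed ratio. This yields the defect exponent of Ref.~\cite{Dutta2016}, $\delta=(1+z\nu)/(1+z\nu+d\nu)=2/3$, with the prefactors in Eqs.~\eqref{eq:tmF} and \eqref{eq:tmI}. Beyond the optimum the decay becomes algebraic, and a second scale $\tau\sim\xi^{-4}$ marks a collapse and revival.

We have not found $\Psi$ in closed form or shown that its zero is unique. Nor have we estimated corrections due to finite $N$ or $h_f$. The tails come from momenta within about $1/x$ or $\tau^{-1/2}$ of the band edges, so observing them requires a chain long enough to resolve these scales.

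\appendix

\section{Reduced density matrix}
\label{appA}

In each noise realization the state is Gaussian. For $N\to\infty$ its contractions are Fourier integrals of the components of $\bm m_k$. While the field is held at $h_f$, the components orthogonal to $\bm e_k$ precess at frequency $2\varepsilon_k$. This frequency is analytic and nonconstant in $k$, so their contribution vanishes at long times by the Riemann--Lebesgue lemma. We may thus replace $\bm m_k$ by $s_k\bm e_k$. As $h_f\to\infty$, $\bm e_k\to\ez$, and $s_k$ converges in mean square (Appendix~\ref{appB}). All quantities are bounded, so these limits commute with the noise average.

Let $c_a$ be the Jordan--Wigner fermions, $A_a=c_a^\dagger+c_a$ and $B_a=c_a^\dagger-c_a$. The limiting contractions are
\be
\langle A_aA_b\rangle=-\langle B_aB_b\rangle=\delta_{ab},\qquad
\langle B_aA_b\rangle=-g_{a-b}.
\ee
We have $\sigma^z_a=A_aB_a$ and $\sigma^x_0\sigma^x_r=B_0A_1B_1\cdots B_{r-1}A_r$~\cite{LSM1961}. Wick's theorem, applied within the realization, gives $\langle\sigma^z_0\rangle=g_0$, $\langle\sigma^z_0\sigma^z_r\rangle=g_0^2-g_r^2$ and $\langle\sigma^x_0\sigma^x_r\rangle=\det[-g_{a-b+1}]$. The limiting state is invariant under reflections of the chain and under spin rotations about $z$. These three correlators therefore determine the two-spin state. Averaging them gives Eqs.~\eqref{eq:P} and \eqref{eq:MQw}.

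\section{Noise-averaged polarization of a mode}
\label{appB}

We drop the index $k$, measure time from the instant when $h_k=0$, and set
\be
\kappa=\Delta\sqrt\tau,\qquad\mu=\Gamma\tau\Delta=\lambda\kappa .
\ee
Then $\dot\theta=-\sin^2\theta/(\tau\Delta)$ and $\Gamma\sin^2\theta\,dt=\mu\,|d\theta|$.

\subsection{Adiabatic estimate uniform in the noise}

Let $\overline{\bm m}$ solve $d\overline{\bm m}/dt=L\overline{\bm m}$ on $[t_1,t_2]$ with $\overline{\bm m}(t_1)=\bm e(t_1)$. Write
\be
\label{eq:ansatz}
\begin{gathered}
\overline{\bm m}=a\,(\bm e+\beta\ex)+\bm\delta,\qquad
a=e^{-\mu[\theta(t_1)-\theta]},\\
\beta=\frac{\sin^2\theta\,(\mu\cos\theta-\sin\theta)}{2\kappa^2}.
\end{gathered}
\ee
The damping factor $a$ is that of the adiabatic approximation in Ref.~\cite{Iwamura2024}. Our aim is a bound on $\bm\delta$ that does not depend on $\mu$.

With $\bm f=d\bm e/d\theta$ one has $\bm e\times\ex=\bm f$ and $\Pi\bm e=\sin^2\theta\,\bm e+\sin\theta\cos\theta\,\bm f$. Moreover, $\dot a=-\Gamma a\sin^2\theta$ and $2\varepsilon\beta=\dot\theta+\Gamma\sin\theta\cos\theta$. The source terms along $\bm e$ and $\bm f$ then cancel, leaving
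\be
\dot{\bm\delta}=L\bm\delta-a\,(\dot\beta+\Gamma\beta\cos^2\theta)\,\ex .
\ee
The remaining source lies in the damped plane, so its second part can be absorbed by the dissipation. Using $\bm\delta\cdot L\bm\delta=-\Gamma|\Pi\bm\delta|^2$ and $2|a\beta\delta_x|\le a^2\beta^2+|\Pi\bm\delta|^2$, we get
\be
\label{eq:energy}
\frac d{dt}|\bm\delta|^2+\Gamma|\Pi\bm\delta|^2
\le\Gamma a^2\beta^2+2a|\dot\beta|\,|\bm\delta| .
\ee
Define $J_1=\int a|\dot\beta|\,dt$ and $J_2^2=\Gamma\int a^2\beta^2dt$. Integrating Eq.~\eqref{eq:energy} gives a quadratic inequality for $\sup|\bm\delta|$, which implies
\be
\label{eq:sup}
\sup|\bm\delta|\le|\beta(t_1)|+J_2+2J_1 .
\ee

This estimate first shows that the infinite ramp is well defined. The functions $d\beta/d\theta$ and $\beta/\sin\theta$ are bounded. If $t_1$ and $t_2$ both tend to $-\infty$, or both to $+\infty$, the range of $\theta$ shrinks to an endpoint. Then $a\to1$ and the right side of Eq.~\eqref{eq:sup} tends to zero. The propagator $U$ of Eq.~\eqref{eq:sde} is a random rotation, so
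\be
\overline{|U(t_2,t_1)\bm e(t_1)-\bm e(t_2)|^2}
=2-2\,\bm e(t_2)\cdot\overline{\bm m}(t_2)\to0 .
\ee
This is the Cauchy criterion for mean-square convergence of $\bm m(t)$ as the initial time tends to $-\infty$, and of $s$ as the final time tends to $+\infty$. The convergence is locally uniform in $\tau>0$, $\Delta>0$ and $\xi\ge0$. On finite time intervals the solution is mean-square continuous in these parameters, so $s$ is too.

On the whole line, $a=e^{-\mu\vartheta}$ with $\vartheta=\pi-\theta$. Using $\sin\theta\le\min(1,\vartheta)$, we find
\be
\begin{aligned}
J_1&\le\frac1{2\kappa^2}\int_0^\pi a\,(2\mu+3\sin^2\theta\,|\cos\theta|)\,d\theta
\le\frac2{\kappa^2},\\
J_2^2&\le\frac\mu{2\kappa^4}\int_0^\pi e^{-2\mu\vartheta}(\mu^2\vartheta^2+1)\,d\vartheta
\le\frac3{8\kappa^4}.
\end{aligned}
\ee
Equations~\eqref{eq:energy} and \eqref{eq:sup} now give, for all $\xi$,
\be
\label{eq:uniform}
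\sup_t|\bm\delta|\le\frac5{\kappa^2},\qquad
\Gamma\int|\Pi\bm\delta|^2dt\le\frac{21}{\kappa^4}.
\ee

\subsection{Critical modes}

Measure time in units of $\sqrt\tau$, and write $X_+=\overline X+i\overline Y$ and $Z$ for $\overline Z$. The averaged equations become
\be
\dot X_+=(2it-\lambda)X_++2\kappa Z,\qquad\dot Z=-2\kappa\,{\rm Re}\,X_+ .
\ee
Hence $\overline s=S(\kappa,\lambda)$ is a continuous function of two variables. By Eq.~\eqref{eq:uniform}, the function $\psi=e^{-\pi\lambda\kappa}-S$ obeys
\be
\label{eq:psi}
|\psi(\kappa,\lambda)|\le\min(2,5/\kappa^2).
\ee

For $\lambda=0$ the Landau--Zener excitation probability is $e^{-\pi\kappa^2}$~\cite{Zener1932}, so $\psi=2e^{-\pi\kappa^2}$. For large $\lambda$, take the trial solution $(X_+,Z)=-(\alpha,1)\zeta$ with
\[
\alpha=\frac{2\kappa}{\lambda-2it},\qquad
\dot\zeta=-2\kappa\,({\rm Re}\,\alpha)\,\zeta,\qquad\zeta(-\infty)=1 .
\]
It satisfies the second equation exactly and leaves the residual $d(\alpha\zeta)/dt$ in the first. The evolution does not increase norms. The error is therefore at most $\int|\dot\alpha|\,dt+\sup|\alpha|=(2\pi+2)\kappa/\lambda$. Since $\zeta(\infty)=e^{-2\pi\kappa^2}$, we obtain $\psi\to e^{-2\pi\kappa^2}$ as $\lambda\to\infty$, which is Kayanuma's limit~\cite{Kayanuma1984}. By Eq.~\eqref{eq:psi} and dominated convergence,
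\be
\label{eq:Phi}
\Phi(\lambda)=\frac2\pi\int_0^\infty\psi(\kappa,\lambda)\,d\kappa
\ee
is bounded and continuous, with the limits in Eq.~\eqref{eq:Philim}.

The mean $\overline{s_k}$ is symmetric under $k\to\pi-k$, so $\overline{g_j}=0$ for odd $j$. For even $j$, the identity $\pi\mu=x\sin k$ gives
\be
K_j(x)-\overline{g_j}=\frac2\pi\int_0^{\pi/2}
\psi(\gamma\sqrt\tau\sin k,\lambda)\cos(jk)\,dk .
\ee
On this interval $\cos(jk)-\cos k=O(\sin^2k)$. By Eq.~\eqref{eq:psi}, replacing $\cos(jk)$ by $\cos k$ costs $O(1/\tau)$. Changing variables to $\kappa$ and extending the integral to infinity costs another $O(1/\tau)$. This proves Eq.~\eqref{eq:mean}.

\section{Noise-induced correlations between modes}
\label{appC}

Here we prove Eq.~\eqref{eq:var}. We take $\xi>0$ and $\tau\ge2$, and set $y=\Gamma\tau=x/(\pi\gamma)$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $\gamma$. A prime denotes $d/dh_0$, and $\|\cdot\|$ is the root mean square over the noise.

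\subsection{Fluctuation of one mode}

We write $s-\overline s$ as a stochastic integral, an explicit case of Clark's representation~\cite{Clark1970}. Let $\Theta={\rm diag}(1,1,-1)$, with time measured as in Appendix~\ref{appB}. Then $\Theta\bm e(-t)=\bm e(t)$ and $\Theta L(-t)\Theta=L(t)^T$. The vector $\bm b(t)=\Theta\,\overline{\bm m}(-t)$ thus solves $\dot{\bm b}=-L^T\bm b$, with $\bm b(+\infty)=\ez$. The product $\bm b\cdot\bm m$ has no drift, and it runs from $\overline s$ to $s$. Hence
\be
s-\overline s=\sqrt{2\Gamma}\int\bm b\cdot(\ez\times\bm m)\,dW .
\ee
By Eq.~\eqref{eq:ansatz}, the leading part of $\bm b$ is $e^{-\mu\theta}\bm e$. Since $\bm e\cdot(\ez\times\bm m)=X\sin\theta$, we can write
\be
\begin{gathered}
s_k-\overline{s_k}={\cal M}_k+{\cal E}_k,\\
{\cal M}_k=\sqrt{2\Gamma}\int v_kX_k\,dW,\qquad
v_k=e^{-\mu_k\theta_k}\sin\theta_k .
\end{gathered}
\ee
The It\^o isometry gives $\|{\cal M}_k\|^2\le2\mu\int e^{-2\mu\theta}d\theta\le1$, and so $\|{\cal E}_k\|\le2$. Only the $xy$ components of the rest of $\bm b$ enter ${\cal E}_k$. Equation~\eqref{eq:uniform} therefore also gives $\|{\cal E}_k\|^2\le4(J_2^2+21/\kappa^4)$. It follows that
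\be
\label{eq:E}
\int_0^\pi\|{\cal E}_k\|\,dk\lesssim
\int_0^\pi\min\Big(1,\frac1{\tau\Delta_k^2}\Big)dk\lesssim\tau^{-1/2}.
\ee
It remains to estimate
\be
C_{kq}=\overline{{\cal M}_k{\cal M}_q}=\int\phi\,T\,dh_0,
\ee
where $\phi=2yv_kv_q$ and $T=\overline{X_kX_q}$. Note that $|T|\le1$ and $|C_{kq}|\le\int\phi\,dh_0\le1$.

We need some bounds on the weights. Put $\tilde v=e^{-\mu\theta/2}\sin\theta\ge v$. From $\theta'=-\sin\theta/\varepsilon$, $\varepsilon=\Delta/\sin\theta$ and $(1+\mu\theta)e^{-\mu\theta/2}\le2$, we obtain
\be
\label{eq:weights}
\begin{gathered}
|v'|\le\frac{2\tilde v}\varepsilon,\qquad
y\int\tilde v^2dh_0=\mu\int_0^\pi e^{-\mu\theta}d\theta\le1,\\
y^2\int\frac{\tilde v^2}\varepsilon\,dh_0
=\frac{\mu^2}{\Delta^2}\int_0^\pi e^{-\mu\theta}\sin\theta\,d\theta\le\frac1{\Delta^2}.
\end{gathered}
\ee

\subsection{An identity for two modes}

Let $D=\cos k-\cos q$ and $c=(\cos k+\cos q)/2$. Then
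\be
\varepsilon_k^2-\varepsilon_q^2=-2D\hat h,\qquad\hat h=h_0-(1-\gamma^2)c .
\ee
Two distinct modes are thus resonant only at $\hat h=0$, where
\be
\label{eq:gap}
\varepsilon_k^2=\gamma^4c^2+\gamma^2(1-c^2)+(1-\gamma^2)D^2/4\ge\gamma^4 .
\ee

Define $G_k=\Delta_kZ_k-h_kY_k$ and $\Lambda=G_kX_q-X_kG_q$, so that $|\Lambda|\le\varepsilon_k+\varepsilon_q\lesssim1+|\hat h|$. Without noise, $\dot X_k=2G_k$ and $\dot G_k=-2\varepsilon_k^2X_k-Y_k/\tau$. This gives
\be
\dot\Lambda=4D\hat h\,X_kX_q+(X_kY_q-Y_kX_q)/\tau .
\ee
The noise rotates both vectors about $\ez$ through the same angle $\varphi$, and adds $\Gamma\partial_\varphi^2$ to the generator of the joint process. Decompose
\[
\begin{aligned}
\Lambda={}&\tfrac12(h_k+h_q)(X_kY_q-Y_kX_q)\\
&+(\Delta_kZ_kX_q-\Delta_qX_kZ_q)+\tfrac12D\,(Y_kX_q+X_kY_q).
\end{aligned}
\]
The three terms are eigenfunctions of $\partial_\varphi^2$ with eigenvalues $0$, $-1$ and $-4$. In particular, the only term that grows with the field is unaffected by the noise. We conclude that
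\be
\label{eq:wronski}
\overline\Lambda{}'=4\tau D\hat h\,T+{\cal R},\qquad|{\cal R}|\le1+y\Sigma,
\ee
where $\Sigma=\Delta_k+\Delta_q+2|D|$.

\subsection{Covariance bound}

Suppose $\tau|D|\ge1$, and put $\eta_0=\gamma^2/2$ and $\eta=\eta_0(\tau|D|)^{-1/2}$. For $|\hat h|\le\eta_0$, Eq.~\eqref{eq:gap} implies $\gamma^2/2\le\varepsilon_{k,q}\le3$. In this range $\sin\theta\lesssim\Delta$ and $\theta\ge\Delta/3$ for both modes, so
\be
\label{eq:phistar}
\phi+|\phi'|\lesssim\phi_*\equiv y\Delta_k\Delta_q\,e^{-y(\Delta_k^2+\Delta_q^2)/6}.
\ee
Since $\Delta_k^2+\Delta_q^2\ge2\Delta_k\Delta_q$, we also have $y\phi_*\lesssim1/(\Delta_k\Delta_q)$.

For $|\hat h|\le\eta$ we use $|T|\le1$. For $|\hat h|>\eta$ we solve Eq.~\eqref{eq:wronski} for $T$ and integrate $\overline\Lambda{}'$ by parts. The boundary terms at infinity vanish, and we obtain
\be
\label{eq:parts}
\begin{gathered}
|C_{kq}|\lesssim\eta\phi_*+\frac1{\tau|D|}
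\Big[\frac{\phi_*}\eta+\int_{|\hat h|>\eta}{\cal J}\,dh_0\Big],\\
{\cal J}=(1+|\hat h|)\Big(\frac{|\phi'|}{|\hat h|}+\frac\phi{\hat h^2}\Big)
+(1+y\Sigma)\frac\phi{|\hat h|}.
\end{gathered}
\ee
In the inner range, Eq.~\eqref{eq:phistar} gives
\[
\int_{\eta<|\hat h|\le\eta_0}{\cal J}\,dh_0
\lesssim\frac{\phi_*}\eta+y\Sigma\phi_*\ln\frac{\eta_0}\eta
\lesssim\frac{\phi_*}\eta+\frac{\Sigma\ln\tau}{\Delta_k\Delta_q}.
\]
For $|\hat h|>\eta_0$ we have $\varepsilon_{k,q}\lesssim|\hat h|$, and hence ${\cal J}\lesssim|\phi'|+\phi+y\Sigma\phi/\sqrt{\varepsilon_k\varepsilon_q}$. Equation~\eqref{eq:weights}, the bound $\varepsilon\ge\Delta$ and the Cauchy--Schwarz inequality then give
\[
\int_{|\hat h|>\eta_0}{\cal J}\,dh_0
\lesssim\frac1{\Delta_k}+\frac1{\Delta_q}+1+\frac\Sigma{\Delta_k\Delta_q}
\lesssim\frac\Sigma{\Delta_k\Delta_q}.
\]
Altogether,
\be
\label{eq:Ckq}
|C_{kq}|\lesssim\frac{\phi_*}{\sqrt{\tau|D|}}
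+\frac{\ln\tau}\tau\Big[\frac1{|D|\Delta_k}+\frac1{|D|\Delta_q}+\frac1{\Delta_k\Delta_q}\Big].
\ee
This also holds for $\tau|D|<1$, where the second term exceeds $\ln2$ and $|C_{kq}|\le1$.

We finally integrate over $k$ and $q$. In the first term, use $p=\cos k$ and $p'=\cos q$ as variables, and let $E(p)=e^{-\gamma^2y(1-p^2)/6}$. Then
\[
\iint\frac{\phi_*\,dk\,dq}{\sqrt{|D|}}
=\gamma^2y\iint\frac{E(p)E(p')}{\sqrt{|p-p'|}}\,dp\,dp' .
\]
For $y\le1$ this is $\lesssim y$. For $y\ge1$ we have $\int E\,dp\lesssim1/y$. Splitting the inner integral at $|p-p'|=1/y$ shows that it is $\lesssim y^{-1/2}$. The whole expression is therefore $\lesssim\min(y,y^{-1/2})$.

Because $|C_{kq}|\le1$ and $\min(1,a+b)\le a+b^{5/8}$ for $a,b\ge0$, the second term of Eq.~\eqref{eq:Ckq} may be replaced by its $5/8$ power. That power is integrable. On the edges of the square and on its diagonal the singularities have exponent $5/8<1$. At the corners their total degree is at most $15/8<2$; near $k=q=0$, for example, $|D|\Delta_k$ is comparable to $k(k+q)|k-q|$. The contribution is thus $\lesssim(\ln\tau/\tau)^{5/8}\lesssim\tau^{-3/5}$.

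By the triangle inequality,
\be
{\rm Var}\,g_j\le\frac2{\pi^2}\iint|C_{kq}|\,dk\,dq
+\frac2{\pi^2}\Big(\int\|{\cal E}_k\|\,dk\Big)^2 .
\ee
The two integrals just estimated, together with Eq.~\eqref{eq:E}, give Eq.~\eqref{eq:var}.

\end{document}
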